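\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathsf B}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\EE}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sE}{\mathsf E}
\newcommand{\bN}{\mathbf N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Es}{Es}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\allowdisplaybreaks

\title{The exact deviation rate for global events of independent excursions in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study monotone global events, such as covering, for the local times left in a disk of~$\Z^2$ by $m$ independent random walk excursions. Collin and Popov estimated the probability that such an event occurs when $m$ is on the wrong side of its threshold~$k$, up to constant factors in the exponent. We show that the exponent is asymptotic to $k-m+m\ln(m/k)$, whatever the event, in the moderate, large and very large deviation ranges. For events that can be checked locally, we determine it up to the effect of shifting the threshold by $O(\sqrt k)$; at this precision, the relevant threshold is that of a smaller disk. In particular, for $\theta\in(0,1)$, the probability that $2\theta\ln^2n$ excursions cover the disk of radius~$n$ is
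\[
\exp\big(-2(1-\theta+\theta\ln\theta)\ln^2n+(5+o(1))(1-\theta)\ln n\ln\ln n\big).
\]
\textbf{Keywords:} simple random walk, global events, large deviations, entropic repulsion, soft local time
\\
\textbf{AMS 2020 subject classifications:} Primary 60G50; secondary 60F10, 60J55
\end{abstract}

\section{Introduction and main results}

Write $\B(x,r)$ for the set of sites of~$\Z^2$ within Euclidean distance~$r$ of~$x$, put $\B(r)=\B(0,r)$, and let $\partial A$ be the internal boundary of~$A$. Let $\tau_1(A)$ be the first positive time at which the simple random walk is in~$A$. The relative harmonic measure on $\partial\B(r)$ is
\[
\mu_r(y)=\frac{\IP_y[\tau_1(\partial\B(er))<\tau_1(\B(r))]}{\Es_r},
\]
where $\Es_r$ is the normalizing constant. An \emph{$r\to er$ excursion} is a walk started from~$\mu_r$ and stopped on $\partial\B(er)$. Under $\IP_n^{(m)}$ we take $m$ independent $n\to en$ excursions, and $\ell(x)$ is their total number of visits to $x\in\B(n)$, starting points included.

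Following Collin and Popov~\cite{CP26}, we call a translation invariant collection $\EE$ of events $E^A\subset\Z_+^A$, indexed by finite sets, \emph{global} if $E^A$ implies $E^{A'}$ whenever $A'\subset A$. It is \emph{increasing} (\emph{decreasing}) if its events are preserved by raising (lowering)~$\ell$, and \emph{monotone} in either case. Examples are ``$A$ is covered'', ``$\ell\le u$ on~$A$'', and ``$A$ contains no covered disk of radius~$u$''.

Suppose that $\EE$ is increasing, and that the probability of $E^{\B(n)}$ passes $\frac17$ at $k$ excursions and $\frac67$ at $k'$ excursions. Theorem~1.1 of~\cite{CP26} states that, if $k$ and $k'$ lie between two powers of $\ln n$, then
\begin{equation}\label{e:CP}
\IP_n^{(k'-g)}[E^{\B(n)}]\ge c_0e^{-c_1g^2/k'},\qquad
\IP_n^{(k-g)}[E^{\B(n)}]\le e^{-c_2g^2/k},
\end{equation}
with unspecified constants. Here $g$ is at most $1-\eps$ times the threshold, and the upper bound assumes that the threshold drops by at most $g/2$ over a range of smaller radii. For decreasing events, the lower bound is proved there only when $g$ is a small fraction of the threshold.

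Our aim is to find the true exponent. Define
\[
I(m,k)=k-m+m\ln\frac mk,\qquad h=h(m,k)=1+\frac{|m-k|}{\sqrt k}.
\]
Thus $I(m,k)$ is the large deviation cost for a sum of $m$ Exponential($1$) variables to be close to~$k$. With $g=|m-k|$,
\begin{equation}\label{e:I}
c\min\{g^2/k,g\}\le I(m,k)\le g^2/k,\qquad \partial_kI(m,k)=1-m/k .
\end{equation}

\begin{theo}\label{t:main}
Fix $p\in(0,1)$ and $\Lambda\ge1$. There exist $C_0=C_0(p)$ and constants $C,k_0$ depending on $p,\Lambda$, such that the following holds for all integers $k\ge k_0$ and $m\ge1$.
\begin{itemize}
\item[(i)] Let $n\ge\sqrt k$, and let $F\subset\Z_+^{\B(n)}$ be any event with $\IP_n^{(k)}[F]\ge p$. If $m\le\Lambda k$, then
\begin{equation}\label{e:low}
\IP_n^{(m)}[F]\ge\exp\big(-I(m,k)-Ch\big).
\end{equation}
If $F$ is decreasing and $\kappa=m/k\in[C_0,n/C_0]$, then
\begin{equation}\label{e:low2}
\IP_n^{(m)}[F]\ge\exp\Big(-I(m,k)-Cm\Big(\ln\ln\kappa+\frac{\ln\kappa}{\sqrt k}\Big)\Big).
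\end{equation}
\item[(ii)] Let $\EE$ be global, and either increasing with $m\le k$ or decreasing with $m\ge k$. If $\IP_r^{(k)}[E^{\B(r)}]\le1-p$ for some $r\in[\sqrt k,\,n/(C_0h)]$, then
\begin{equation}\label{e:up}
\IP_n^{(m)}[E^{\B(n)}]\le\exp\big(-I(m,k)+Cn/r\big).
\end{equation}
\end{itemize}
\end{theo}

This contains Theorem~1.1 of~\cite{CP26}: for the upper bound in~\eqref{e:CP}, use~(ii) with about $k-g/2$ in place of~$k$ and $r=n/(C_0h)$ (the case of bounded $g/\sqrt k$ being trivial). The thresholds need not be polylogarithmic, \eqref{e:low} needs no monotonicity, and~(ii) involves a single smaller radius.

For $r=n/(C_0h)$, the error terms in~\eqref{e:low} and~\eqref{e:up} are both $O(h)$. By~\eqref{e:I}, this is the effect on $I(m,k)$ of changing $k$ by $O(\sqrt k)$, the size of the natural fluctuations. To state the resulting asymptotics, let the \emph{median threshold} $\mathsf k_r$ be the smallest (for increasing events) or largest (for decreasing events) $j$ such that $\IP_r^{(j)}[E^{\B(r)}]\ge\frac12$.

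\begin{cor}\label{c:rate}
Let a monotone global collection $\EE$ and an integer $m\ge1$ depend on~$n$, with $m<k:=\mathsf k_n$ in the increasing case and $m>k$ in the decreasing case. Put $r=n/(2C_0(\frac12)h)$. Suppose that $k\to\infty$, $h\to\infty$, $r\ge2\sqrt k$, and $\mathsf k_r=k+o(\min\{|m-k|,k\})$. Then
\[
-\ln\IP_n^{(m)}[E^{\B(n)}]=(1+o(1))\,I(m,k).
\]
\end{cor}

\begin{proof}
By~\eqref{e:I}, $h=o(I(m,k))$ and $I(m,\mathsf k_r\pm1)\sim I(m,k)$. Apply~\eqref{e:up} with $\mathsf k_r-1$ (increasing case) or $\mathsf k_r+1$ (decreasing case). For the other direction, pass to subsequences, and use~\eqref{e:low} if $m/k$ is bounded and~\eqref{e:low2} if $m/k\to\infty$.
\end{proof}

Some assumption on smaller radii is necessary. Let $E^A$ say that $\ell(x)\ge\ln^2n$ whenever $\B(x,n)\subset A$. Then $E^{\B(n)}$ concerns only $\ell(0)$ and $\mathsf k_n\asymp\ln^2n$, but one excursion produces this event with probability at least $e^{-C\ln n}$.

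The lower bound in Theorem~\ref{t:main} uses the threshold at radius~$n$, and the upper bound that at radius about $n/h$. For events that can be checked locally, the upper bound is the correct one.

\begin{theo}\label{t:local}
Fix $p\in(0,1)$ and $\Lambda\ge1$. There exist $C,k_0$ such that the following holds. Let $\EE$ be global and monotone, $k\ge k_0$, $1\le m\le\Lambda k$, $r\ge\sqrt k$, and $C_0h\le n/r\le\Lambda\sqrt k$. Assume that
\begin{itemize}
\item[(a)] whenever $E^{\B(n)}$ fails, $E^A$ fails for some $A\subset\B(n)$ of diameter at most $r/2$;
\item[(b)] for each integer $j\ge0$ with $2^jr\le n$, there is an integer $k_j$ such that $|\sqrt{k_j}-\sqrt k|\le\Lambda(1+j)$ and $\IP_{2^jr}^{(k_j)}[E^{\B(2^jr)}]\ge p$.
\end{itemize}
Then $\IP_n^{(m)}[E^{\B(n)}]\ge\exp(-I(m,k)-Cn/r)$.
\end{theo}

When $m/k\to\infty$, we obtain only the leading term. We do not treat the opposite deviation, the atypical failure of $E^{\B(n)}$, which is the subject of Theorem~1.2 of~\cite{CP26}.

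The closest results outside~\cite{CP26} concern the planar Gaussian free field above a hard wall. The leading term of that probability is due to Bolthausen, Deuschel and Giacomin~\cite{BDG}. Fels, Louidor and Wu~\cite{FLW} found the second-order term up to a constant factor, by separating the equilibrium average of the field from the remainder; the variable $L$ below plays the role of that average. Sharper results are known on trees~\cite{FHL}.

Two ingredients of our proofs come from~\cite{CP26}: regeneration for the lower bound (see also~\cite{BGP}), and the comparison with independent excursions in small disks, by soft local times~\cite{PT}, for the upper bound. To avoid losing constants, we regenerate on short boundary arcs, and compare different numbers of excursions by a switching argument, of the kind used in combinatorial enumeration. For the upper bound we use a variant of the Donsker--Varadhan inequality~\cite{DV}, which charges simultaneously for the occupation profile and for the behaviour inside the small disks. Occupation times were used in a related way for random interlacements in~\cite{LS,Sz}.

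Throughout, $c,C$ are positive constants that may change from one occurrence to the next, and $a\asymp b$ means $cb\le a\le Cb$. They are universal in Section~\ref{s:tools} unless indicated otherwise, and may depend on $p,\Lambda$ in Section~\ref{s:proofs}. All radii and $k$ are assumed large.

Section~\ref{s:appl} contains applications, Section~\ref{s:tools} the tools, and Section~\ref{s:proofs} the proofs of the two theorems. In the Appendix we locate the covering threshold.

\section{Applications}\label{s:appl}

\subsection{The covering event}

Let $\mathcal T_N$ be the cover time of the torus $\Z^2/N\Z^2$. Abe~\cite[Theorem~1.1]{Abe} proved that, with $\eta_N=(\ln\ln N)^{c}$ for some $c\in(0,1)$,
\begin{equation}\label{e:torus}
\frac1{\eta_N}\Big(\frac{\mathcal T_N}{\frac2\pi N^2\ln N}-2\ln N+\ln\ln N\Big)\quad\text{is tight.}
\end{equation}
By the main theorem of the recent preprint of Zhou~\cite{Zhou}, the expression in parentheses converges in law, so one may take $\eta_N=1$. What follows holds with either choice. Put $\hat k_r=2\ln^2r-\ln r\ln\ln r$.

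\begin{lem}\label{l:thr}
There exist $p,C>0$ such that, for large~$r$, the probability $\IP_r^{(j)}[\B(r)\text{ is covered}]$ is at most $1-p$ if $j\le\hat k_r-C\eta_r\ln r$, and at least $p$ if $j\ge\hat k_r+C\eta_r\ln r$.
\end{lem}

The proof is in the Appendix.

\begin{cor}\label{c:cover}
There is $H_0$ such that, uniformly over integers $m=\hat k_n-H\ln n\ge1$ with $H\ge H_0\eta_n$,
\[
-\ln\IP_n^{(m)}[\B(n)\text{ is covered}]=I\big(m,\hat k_n-4\ln n\ln H\big)+O(H\eta_n).
\]
For $H\le\sqrt{\ln n}$ this equals $\frac14H^2-2H\ln H+O(H\eta_n)$. For $m=\lfloor2\theta\ln^2n\rfloor$ with fixed $\theta\in(0,1)$, it equals
\[
2(1-\theta+\theta\ln\theta)\ln^2n-5(1-\theta)\ln n\ln\ln n+O(\eta_n\ln n).
\]
\end{cor}

\begin{proof}
Take $r=n/(2C_0H)$. Since $H\le2\ln n$, we have $\hat k_r=\hat k_n-4\ln n\ln H+O(\ln n)$. Let $k^\pm=\lfloor\hat k_r\pm2C\eta_n\ln n\rfloor$, with $C$ from Lemma~\ref{l:thr}. If $H_0$ is large, then $m\le k^-$ and $h(m,k^\pm)\le2H$. Apply~\eqref{e:up} with~$k^-$, and Theorem~\ref{t:local} with~$k^+$. Condition~(a) holds with singletons. Condition~(b) follows from Lemma~\ref{l:thr}, because $0\le\hat k_{2^jr}-\hat k_r\le4j\ln n$. By~\eqref{e:I}, a change of $O(\eta_n\ln n)$ in~$k$ changes $I(m,k)$ by $O(H\eta_n)$. The two special cases follow by Taylor expansion.
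\end{proof}

In~\cite[Corollary~2.1]{CP26}, this exponent is shown to lie between $cH^2$ and $CH^2$, for $\eps\ln\ln n\le H\le(2-\eps)\ln n$.

\subsection{Maximal covered disk and extrema of local times}

Suppose that $\mathsf k_r\sim K_n\asymp\ln^2n$ for all $r=n^{1-o(1)}$. Then Corollary~\ref{c:rate} gives
\begin{equation}\label{e:tau}
-\ln\IP_n^{(\lfloor\tau K_n\rfloor)}[E^{\B(n)}]\sim(1-\tau+\tau\ln\tau)K_n
\end{equation}
for every $\tau\in(0,1)$ in the increasing case and every $\tau>1$ in the decreasing case. Such threshold asymptotics are stated in~\cite[Sections~2.2--2.3]{CP26}, with sketched proofs, for the following events:
\begin{itemize}
\item no disk of radius $n^a$ is covered, where $\frac12<a<1$ and $K_n=2(2a-1)^2\ln^2n$;
\item $\max\ell\le\frac4\pi(\sqrt\theta+1)^2\ln^2n$, where $\theta>0$ and $K_n=2\theta\ln^2n$;
\item $\min\ell\ge\frac4\pi(\sqrt\theta-1)^2\ln^2n$, where $\theta>1$ and $K_n=2\theta\ln^2n$.
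\end{itemize}
Given that input, \eqref{e:tau} identifies the constants in the corresponding bounds of~\cite[Corollaries~2.4 and~2.6]{CP26}, and removes the restriction that $\tau$ be close to~$1$.

\section{Preliminaries: notation and tools}\label{s:tools}

\subsection{Continuous time and energy}\label{s:ct}

We use the standard gambler's ruin, exit measure and Green function estimates for disks~\cite[Chapter~6]{LL}, and $\Es_r=\frac\pi2+O(r^{-1})$ (see~\cite[Section~3.1]{CP26}). Give the walk exponential holding times, so that it crosses each edge at rate $\omega=1/(4\Es_n)$, and kill it on $\partial\B(en)$. This does not affect~$\ell$. Let $T(x)$ be the total time spent at~$x$. For a measure~$\nu$, write $\nu(f)=\sum_x\nu(x)f(x)$ and $\|f\|_\nu=\nu(f^2)^{1/2}$.

Let $K=\B(\bar n)$ with $n\le\bar n\le1.1n$, and let $\mu$ be the probability measure on $\partial K$ proportional to $\IP_x[\tau_1(\partial\B(en))<\tau_1(K)]$. Watched only while in~$K$, the walk is a Markov chain with three kinds of transitions:
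\begin{itemize}
\item \emph{inner steps} along the edges of~$K$, at rate~$\omega$;
\item \emph{outer jumps} between $x,y\in\partial K$ (possibly $x=y$), which represent the paths that leave $K$ and return, at symmetric rates $w(x,y)$;
\item \emph{death}, at rate $\gamma\mu(x)$, where $1\le\gamma\le C$.
\end{itemize}
Except in Section~\ref{s:local}, we take $\bar n=n$. Then $\mu=\mu_n$ and $\gamma=1$, so each excursion contributes an Exponential($1$) amount to
\[
L=\mu_n(T).
\]

For $x,y\in\partial K$ we have
\begin{equation}\label{e:kernel}
\mu(x)\asymp n^{-1},\qquad w(x,y)\ge c(1+\|x-y\|)^{-2}.
\end{equation}
The first bound is the gambler's ruin estimate. For the second, let $s=\|x-y\|+C$, and take a disk $U$ in the annulus whose radius, and whose distances to $x$, to~$y$ and to the boundary of the annulus, are of order~$s$. From an outer neighbour of $x$ or~$y$, the walk reaches $U$ before leaving the annulus with probability at least $c/s$. The Green function of the annulus is symmetric and at least $c$ on $U\times U$, so between these two neighbours it is at least $c/s^2$.

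Let $\D_Q(f)=\omega\sum(f(x)-f(y))^2$, summed over the edges of~$Q$, and $\D=\D_{\Z^2}$. Put $\D_w(f)=\frac12\sum_{x,y}w(x,y)(f(x)-f(y))^2$. Given $f$ on~$K$ and a number~$a$, let $f^a$ be the extension that equals $a$ on and outside $\partial\B(en)$ and is harmonic in between. By the Dirichlet principle, it has the least energy among extensions with these boundary values, and
\begin{equation}\label{e:ext}
\D(f^a)=\D_K(f)+\D_w(f)+\gamma\mu\big((f-a)^2\big).
\end{equation}

Call a probability measure \emph{flat} in a square $Q$ of side~$s$ if it is carried by the intersection of $Q$ with the boundary of a disk, and its atoms are at most $C/s$.

\begin{lem}\label{l:trace}
If $\nu$ is flat in~$Q$ and $f_Q$ is the average of $f$ over~$Q$, then $\|f-f_Q\|_\nu^2\le C\D_Q(f)$. In particular, $\nu(f)$ is within $C\D_Q(f)^{1/2}$ of $f_Q$, and $\|f\|_\nu$ is within $C\D_Q(f)^{1/2}$ of $|f_Q|$.
\end{lem}

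\begin{proof}
Split the circle into a part that meets each row in boundedly many points and a part that meets each column in boundedly many points; by symmetry, consider the first. If $z$ lies in a row~$R$ of~$Q$, then $(f(z)-f_R)^2\le Cs\D_R(f)$. By the Poincar\'e inequality,
\[
\sum_R(f_R-f_Q)^2\le s^{-1}\sum_{x\in Q}(f(x)-f_Q)^2\le Cs\D_Q(f).
\]
Sum over $z$ with weights $\nu(z)\le C/s$.
\end{proof}

\subsection{Soft local times}\label{s:slt}

Let $B=\B(x,r)$ and $B'=\B(x,er)$. Consider a process that moves as the walk while in~$B'$, and whose trajectories begin and end outside $B'\setminus\partial B'$. For $y\in\partial B$, let $\Pi(y,\cdot)$ be the law of the point where the walk from $y$ hits $\partial B'$, conditioned on doing so before returning to~$B$. Put
\[
\sigma(y)=\sum_{z\in\partial B'}\Pi(y,z)T(z),\qquad \lambda_r=\Es_r/\Es_n .
\]
By reversibility, the process at $z\in\partial B'$ starts a trip that enters $B$ at~$y$ before returning to $\partial B'$ at rate $\lambda_r\mu_r(y-x)\Pi(y,z)$.

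We may therefore construct it by a random time change~\cite[Chapter~6]{EK}, which is a continuous-time form of soft local times. For each~$y$, take a Poisson process on $(0,\infty)$ of rate $\lambda_r\mu_r(y-x)$. Mark its points by independent walks from $y$ stopped on $\partial B'$. When the current value of $\sigma(y)$ reaches one of these points, sample the approach to~$y$ from its conditional law and then follow the mark. All other moves use independent randomness. We call these marked processes the \emph{stack} of~$B$. For disks with disjoint~$B'$, the stacks are independent.

Let $\ell^u$ be the field of visits made by the marks of the points in $(0,u]$. It is generated by a Poisson($\lambda_ru$) number of independent $r\to er$ excursions around~$x$. By construction, on~$B$,
\begin{equation}\label{e:dom}
\ell\le\ell^u\ \text{ if }\max\sigma\le u,\qquad \ell\ge\ell^u\ \text{ if }\min\sigma>u.
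\end{equation}

To control $\sigma$ uniformly, decompose at the hitting time of $\Sigma=\partial\B(x,2r)$. This gives $\Pi(y,\cdot)=\sum_{v\in\Sigma}\Pi'(y,v)\nu_v$, where $\Pi'(y,\cdot)$ is a probability measure and $\nu_v$ is the hitting law of $\partial B'$ from~$v$, conditioned on avoiding~$B$. The exit measure estimate gives $\nu_v\le C/r$. Also $\Pi'\le C/r$: the walk from $y$ reaches radius $1.5r$ before returning to~$B$ with probability at most $C/r$, it then hits $\Sigma$ at $v$ with probability at most $C/r$, and the conditioning event has probability at least $c/r$. Hence, with $\bar\nu$ uniform on $\partial B'$,
\begin{equation}\label{e:osc}
\max_y|\sigma(y)-\bar\nu(T)|\le C\Omega,\qquad
\Omega=\frac1{|\Sigma|}\sum_{v\in\Sigma}|\nu_v(T)-\bar\nu(T)|.
\end{equation}

\begin{lem}\label{l:slt}
Let $r\le n$ and $1\le u\le br^2$. Suppose that $\bar\nu(T)$ and all $\nu_v(T)$ have mean $u$ and variance at most $bu$. For each $\eps>0$ there is $C=C(b,\eps)$ such that, with probability at least $1-\eps$, the field $\ell$ on~$B$ lies between those of the first $\lfloor u-C\sqrt u\rfloor$ and the first $\lceil u+C\sqrt u\rceil$ excursions of the stack.
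\end{lem}

\begin{proof}
By~\eqref{e:osc}, $\IE\max_y|\sigma(y)-u|\le C\sqrt u$. Apply the Markov inequality, \eqref{e:dom}, and the Chebyshev inequality for the Poisson counts, noting that $\lambda_ru=u+O(\sqrt u)$.
\end{proof}

\subsection{An energy inequality}

Construct $m$ excursions using the stacks of some disks whose enlargements $B'$ are disjoint subsets of $K\setminus\partial K$. For $f\ge0$ put
\[
\Psi(f)=\mu(f^2)-m+m\ln\frac m{\mu(f)^2}=I\big(m,\mu(f)^2\big)+\Var_\mu f.
\]

\begin{lem}\label{l:energy}
Let $S$ be an event determined by the stacks, let $A\subset S$ have positive probability, and let $f(x)=\IE[T(x)\mid A]^{1/2}$ for $x\in K$. Then
\[
\ln\frac1{\IP[A]}\ge\Psi(f)+\D_w(f)+\frac12\D_K(f)+\frac13\ln\frac1{\IP[S]}.
\]
\end{lem}

\begin{proof}
Let $g>0$ on~$K$, with $g=1$ at the cemetery. For a class of transitions with rates $q(x,y)$ and an exponent~$b$, consider
\[
\prod_{x\to y}\Big(\frac{g(y)}{g(x)}\Big)^b\cdot
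\exp\Big(-\sum_{x,y}T(x)q(x,y)\Big[\Big(\frac{g(y)}{g(x)}\Big)^b-1\Big]\Big),
\]
where the product is over the transitions of that class which occur. Let $V$ be this expression for the inner steps, with $b=\frac32$. Let $U$ be this expression for the outer jumps and deaths, with $b=1$, multiplied by $g(x)/\mu(g)$ for each starting point~$x$.

The product $UV$ is the likelihood ratio for a change of rates and initial law, so $\IE[UV]\le1$. Conditioning on the stacks changes neither the initial law nor the rates of outer jumps and deaths, so $\IE[U\mathbf 1_S]\le\IP[S]$. By the H\"older inequality,
\[
\IE[UV^{2/3}\mathbf 1_S]\le\IP[S]^{1/3}.
\]
In $UV^{2/3}$ the ratios telescope to $\mu(g)^{-m}$. Thus $UV^{2/3}=e^{\Phi(T)}$ with $\Phi$ deterministic and affine, and the Jensen inequality gives $\IP[A]e^{\Phi(f^2)}\le\IP[S]^{1/3}$.

Take $g=f\mu(f)/m$; if $f$ has zeros, add $\eps$ to $g$ and let $\eps\downarrow0$. Then
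\[
\Phi(f^2)=\Psi(f)+\D_w(f)+\frac23\,\omega\sum\big(f(x)^{1/2}-f(y)^{1/2}\big)\big(f(x)^{3/2}-f(y)^{3/2}\big),
\]
with the sum over the edges of~$K$. Conclude with the Stroock--Varopoulos inequality $(s-t)(s^3-t^3)\ge\frac34(s^2-t^2)^2$.
\end{proof}

\subsection{Cutting and gluing excursions}\label{s:glue}

Let $2^d\le cn$. For $0\le j\le d$, divide $\partial K$ into $2^j$ nested arcs of equal angle, the arcs of \emph{level}~$j$. Each has $\mu$-measure of order $2^{-j}$. Set $R_j(x,y)=1/\mu(\Gamma)$ if $x,y$ lie in the same level-$j$ arc~$\Gamma$, and $R_j(x,y)=0$ otherwise. In particular $R_0=1$. By~\eqref{e:kernel}, there is a universal $c_*\in(0,1)$ such that, for any rates $\rho_j\in[0,c_*2^j]$,
\[
w^0(x,y):=w(x,y)-\sum_{j=0}^d\rho_j\mu(x)\mu(y)R_j(x,y)\ge\tfrac12w(x,y).
\]
So we may regard some of the outer jumps as \emph{cuts of level~$j$}. They occur at rate $\rho_j\mu(x)$, and resample the position from $\mu$ conditioned on the current level-$j$ arc. Concatenate the excursions. A death followed by a fresh start is then another cut, which acts like one of level~$0$. Cuts occur at total rate $\rho\mu(x)$, where $\rho=\gamma+\sum_j\rho_j$. As all their rates are proportional to $\mu(x)$, the type of each cut is independent of everything before it.

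The pieces between cuts are called \emph{segments}; they include their holding times. A segment $\zeta$ follows the chain with outer rates $w^0$, stopped at rate $\rho\mu(x)$. Denote its endpoints by $\zeta^-,\zeta^+$, and let $\pi$ be its law when $\zeta^-$ has law~$\mu$. The rates are symmetric and the initial law is proportional to the stopping rate, so $\pi$ is invariant under time reversal. In particular, $\zeta^+$ has law~$\mu$. The fields $\ell$ and $T$ are sums over segments, and do not depend on their order or orientation.

The number $N$ of segments in $m$ excursions is negative binomial. With $q=\gamma/\rho$, Stirling's formula gives, for $t\ge2m$,
\begin{equation}\label{e:nb}
\IP[N=t]\asymp\frac{\sqrt m}{t}\exp\big(-I(m,qt)-I(t-m,t-qt)\big).
\end{equation}
Let $N_j$ be the number of level-$j$ cuts among the $N-1$ intermediate ones, with deaths counted in level~$0$. Given $\bN=(N_0,\dots,N_d)$, the levels $j_1,\dots,j_{N-1}$ form a uniformly random arrangement. Given the levels, the segments have density
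\begin{equation}\label{e:dens}
\prod_{t=1}^{N-1}R_{j_t}(\zeta_t^+,\zeta_{t+1}^-)
\end{equation}
with respect to $\pi^{\otimes N}$. Call this joint law $\sP_\bN$; it does not depend on~$m$.

The level-$0$ cuts divide the sequence into $G=N_0+1$ \emph{runs}, with starting points $\alpha_i$ and endpoints~$\beta_i$. Under $\sP_\bN$ the runs are exchangeable. Given the levels they are independent, and each $\alpha_i$ and each $\beta_i$ has law~$\mu$.

\begin{lem}\label{l:switch}
Let $\bN'$ be obtained from $\bN$ by decreasing $N_0$ and increasing $N_j$ by one. If $F$ depends only on the unordered collection of segments, then
\[
\sP_{\bN'}[F]=\sE_\bN[\mathbf 1_FW_j],\qquad
W_j=\frac1{G(G-1)}\sum_{i\ne i'}R_j(\beta_i,\alpha_{i'}).
\]
\end{lem}

\begin{proof}
A uniform arrangement for $\bN'$ is obtained from one for $\bN$ by changing a uniformly chosen $0$ to~$j$. If this is the cut after the $i$th run, then~\eqref{e:dens} is multiplied by $R_j(\beta_i,\alpha_{i+1})$. Now use the exchangeability of the runs.
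\end{proof}

Let $Y_\Gamma$ and $Y'_\Gamma$ be the numbers of runs that start and end in a level-$j$ arc~$\Gamma$. Since $R_j\le C2^j$,
\begin{equation}\label{e:W}
G(G-1)W_j=\sum_\Gamma\frac{Y_\Gamma Y'_\Gamma}{\mu(\Gamma)}+O(2^jG).
\end{equation}

\section{Proofs of the main results}\label{s:proofs}

\subsection{The lower bound}

We prove a stronger statement than~\eqref{e:low}, which will also be used for Theorem~\ref{t:local}.

\begin{prop}\label{p:transfer}
Fix $\Lambda\ge1$. Let $k_0\le k\le n^2$, $1\le m\le\Lambda k$, $h\le J\le\Lambda\sqrt k$ and $|M-k|\le\Lambda\sqrt{Jk}$. If an event $F\subset\Z_+^{\B(n)}$ satisfies
\[
\IP_n^{(M)}\big[F,\ |L-k|\le\Lambda\sqrt k\,\big]\ge e^{-\Lambda J},
\]
then $\IP_n^{(m)}[F]\ge\exp(-I(m,k)-CJ)$.
\end{prop}

Inequality~\eqref{e:low} is the case $M=k$, $J=h$, with $\Lambda$ enlarged in terms of~$p$, because $L$ has mean and variance $k$ under $\IP_n^{(k)}$.

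\begin{proof}
Let $Z=2^d$ be the least power of $2$ exceeding $Z_0+\eps J$, where $Z_0$ is a large constant and $\eps$ a small one. Take $\rho_0=c_*$, $\rho_d=c_*Z$, and the other rates zero. Choose $Z_0$ so that $\rho\ge4(\Lambda+4)$. Then $\rho\asymp J$. Write $\sP_{N,G}$ for $\sP_\bN$, and put $\mathcal G=[c_*k/4,(\Lambda+4)k]$.

\smallskip\noindent\emph{Step 1: changing the number of runs.}
Fix $N\ge(\Lambda+4)k$ and set $y_G=Z-\ln\sP_{N,G}[F]$. We claim that, if $y_G\le Z+\Lambda J+3$ for one $G\in\mathcal G$, then $y_G\le CJ$ for all $G\in\mathcal G$.

Let $\chi^2=\sum_\Gamma(Y_\Gamma-G\mu(\Gamma))^2/(G\mu(\Gamma))$, summed over the arcs of level~$d$, and define $\chi'$ likewise from~$Y'$. By~\eqref{e:W} and the Cauchy--Schwarz inequality,
\[
|W_d-1|\le C(Z+\chi^2+\chi'^2)/G.
\]
The variable $\chi$ is the supremum of $G^{-1/2}\sum_i(\theta(\alpha_i)-\mu(\theta))$ over the functions $\theta$ that are constant on arcs and have $\|\theta\|_\mu\le1$. These satisfy $|\theta|\le C\sqrt Z$, and have a $\frac12$-net of size~$5^Z$. The $\alpha_i$ are i.i.d., so the Bernstein inequality gives
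\[
\sP_{N,G}\Big[\chi>C\big(\sqrt{Z+t}+(Z+t)\sqrt{Z/G}\,\big)\Big]\le e^{-t},\qquad t\ge0.
\]
The same holds for~$\chi'$. Consequently $\sE_{N,G}[\chi^2+\chi'^2\mid F]\le Cy_G$ whenever $y_G\le G/Z$. In that case Lemma~\ref{l:switch} yields $|y_{G-1}-y_G|\le Cy_G/G$, since $y_G/G\le1/Z_0$ is small.

The crude bound $W_d\le CZ$ also gives $y_G\le y_{G-1}+\ln(CZ)\le2y_{G-1}$. Therefore
\[
|\ln y_{G-1}-\ln y_G|\le C/G\qquad\text{if }\min\{y_{G-1},y_G\}\le G/(2Z).
\]
By induction in both directions, $y_G\le C_1(Z+\Lambda J+3)$ throughout~$\mathcal G$, provided that this quantity is at most $c_*k/(8Z)$. Here $C_1$ does not depend on~$\eps$. As $J\le\Lambda\sqrt k$, the proviso holds when $\eps$ is small and $k$ is large. This proves the claim.

\smallskip\noindent\emph{Step 2: the number of segments.}
Under $\IP_n^{(M)}$, given~$L$, the variable $N-M$ is Poisson with mean $(\rho-1)L$. Hence, for a large constant~$b$, the window $\mathcal W=\{t:|t-\rho k|\le b\rho\sqrt k\}$ satisfies $\IP_n^{(M)}[F,N\in\mathcal W]\ge\frac12e^{-\Lambda J}$. Let $\mathcal W'$ be the set of $t\in\mathcal W$ with $\IP_n^{(M)}[F\mid N=t]\ge\frac14e^{-\Lambda J}$. Then
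\[
\IP_n^{(M)}[N\in\mathcal W']\ge\tfrac14e^{-\Lambda J}.
\]

With $m$ excursions and $N=t\in\mathcal W$, the variable $G-m$ is Binomial$(t-m,\frac{c_*}{\rho-1})$. So $G\in\mathcal G$ with conditional probability at least $1-e^{-ck}$, and the same is true with $M$ excursions. For $t\in\mathcal W'$, some $G\in\mathcal G$ therefore has $\sP_{t,G}[F]\ge\frac18e^{-\Lambda J}$. By Step~1,
\begin{equation}\label{e:cond}
\IP_n^{(m)}[F\mid N=t]\ge e^{-CJ},\qquad t\in\mathcal W'.
\end{equation}

Finally, for $t\in\mathcal W$, \eqref{e:I} gives $I(m,t/\rho)\le I(m,k)+Ch$ and $I(t-m,t-t/\rho)\le Ch^2/\rho\le CJ$. Also $\sqrt{m/k}\ge ce^{-h}$. By~\eqref{e:nb},
\[
\IP_n^{(m)}[N=t]\ge e^{-I(m,k)-CJ}\,\IP_n^{(M)}[N=t].
\]
Multiply by~\eqref{e:cond} and sum over $\mathcal W'$.
\end{proof}

\begin{proof}[Proof of~\eqref{e:low2}]
Use only cuts of level~$d$, with $2^d\asymp\kappa$ and $\rho=\kappa(1+b/\sqrt k)$, where $b$ is a large constant. Under $\IP_n^{(k)}$, the Chebyshev inequality shows that $m\le N\le m(1+2b/\sqrt k)$ with probability at least $1-p/4$.

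Let $\xi_\Gamma$ be the number of segments that start in the arc~$\Gamma$. The contribution of one excursion has mean $\rho\mu(\Gamma)\le C$. From any position, the expected number of later cuts in $\Gamma$ is at most $\rho\max_x\sum_{y\in\Gamma}\mu(y)\IE_xT(y)\le C\ln\kappa$, by the logarithmic bound on the Green function. Hence $\IE\xi_\Gamma^2\le Ck^2\ln\kappa$. By the Markov inequality, for some $N$ in the above range, the event
\[
F'=F\cap\Big\{\sum_\Gamma\xi_\Gamma^2/\mu(\Gamma)\le CN^2\ln\kappa\Big\}
\]
has probability at least $p/2$ under the law $\sP_\bN$ with $N$ segments and $k$ runs.

Fix the positions of the level-$0$ cuts, and average~\eqref{e:dens} over the $N!$ orders of a collection in~$F'$. An order with nonzero density is determined by the first segments of the runs (at most $N^k$ choices) and, for each~$\Gamma$, by the order of the $\xi'_\Gamma\le\xi_\Gamma$ other segments that start in~$\Gamma$. Its density is $\prod_\Gamma\mu(\Gamma)^{-\xi'_\Gamma}$. Since $\sum\xi'_\Gamma=N-k$, the arithmetic--geometric mean inequality bounds the average by
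\[
\frac{N^k}{N!}\max_{\xi'}\prod_\Gamma\Big(\frac{\xi'_\Gamma}{\mu(\Gamma)}\Big)^{\xi'_\Gamma}
\le\frac{N^k}{N!}(CN\ln\kappa)^{N-k}\le(C\ln\kappa)^N.
\]
Thus $\pi^{\otimes N}[F]\ge\frac p2(C\ln\kappa)^{-N}$. With probability $\rho^{-N}$, each of $N$ excursions consists of one segment. As $F$ is decreasing and $m\le N$,
\[
\IP_n^{(m)}[F]\ge\IP_n^{(N)}[F]\ge\tfrac p2(C\rho\ln\kappa)^{-N}.
\]
This implies~\eqref{e:low2}, because $I(m,k)\ge m\ln\kappa-m$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Put $\varsigma=1$ for increasing events and $\varsigma=-1$ for decreasing ones. The constants in this proof do not depend on $C_0$ or~$\Lambda$.

\smallskip\noindent\emph{Step 1: columns of disks.}
Let $J=\lfloor n/(10r)\rfloor$. For $1\le j\le J$ and $1\le i\le\lfloor J/2\rfloor$, let $x_{j,i}$ be a site nearest to the point with polar coordinates $(n-10ri,2\pi j/J)$. The disks $\B(x_{j,i},er)$ are disjoint subsets of $K\setminus\partial K$, and we construct the excursions from the stacks of the disks $B_{j,i}=\B(x_{j,i},r)$. Partition $\partial K$ into arcs $\Gamma_j$ of angle $2\pi/J$, centred at the angles $2\pi j/J$.

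Let $u=k/\lambda_r$, so that $|\sqrt u-\sqrt k|\le C\sqrt k/r\le C$. Call $B_{j,i}$ \emph{good} if its field $\ell^u$ does not belong to $E^{B_{j,i}}$. A Poisson($k$) variable has median~$k$, so the disks are good independently, with probability at least $p/2$.

Let $d_j$ be the least $i$ for which $B_{j,i}$ is good. If there is none, call the column \emph{empty} and put $d_j=\lfloor J/2\rfloor+1$. Fix a value of $(d_1,\dots,d_J)$, let $S$ be the event that it occurs, and put $A=S\cap E^{\B(n)}$ and $\Delta=\sum_jd_j$. Then
\begin{equation}\label{e:S}
\tfrac13\ln(1/\IP[S])\ge c_1(\Delta-J),\qquad c_1=c_1(p)>0.
\end{equation}
We shall show that
\begin{equation}\label{e:goal}
\IP[A]\le\exp\big(-I(m,k)-\tfrac12c_1\Delta+CJ\big).
\end{equation}
Summing over $(d_1,\dots,d_J)$ costs a factor $C^J$ and proves~\eqref{e:up}.

Let $c_2$ be a small universal constant. If $\Delta>c_2J^2$, then~\eqref{e:goal} follows from~\eqref{e:S}, since $I(m,k)\le h^2\le(11J/C_0)^2$. So assume that $\Delta\le c_2J^2$ and $\IP[A]>0$, and let $f=\IE[T\mid A]^{1/2}$.

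\smallskip\noindent\emph{Step 2: the selected disks.}
For a nonempty column~$j$, let $\bar\nu_j,\Sigma_j,\Omega_j$ be the objects in~\eqref{e:osc} for the disk $B_{j,d_j}$. On~$A$, the event $E^{B_{j,d_j}}$ occurs although the disk is good. By~\eqref{e:dom} and~\eqref{e:osc}, $\varsigma(u-\bar\nu_j(T))\le C\Omega_j$ on~$A$. With $z_j=\|f\|_{\bar\nu_j}$, this gives
\begin{equation}\label{e:zj}
\varsigma(u-z_j^2)\le C\,\IE[\Omega_j\mid A].
\end{equation}

To bound the right-hand side, choose points $v_j\in\Sigma_j$ uniformly and independently. Split $A$ into at most $2^J$ pieces according to the signs of $\nu_{v_j}(T)-\bar\nu_j(T)$, and choose a piece $A'$ with its conditional probability given~$A$. Let $\varphi=\IE[T\mid A']^{1/2}$, and write $\sE$ for the mean over these choices. Then $\sE\varphi^2=f^2$. Hence $\sE\mu(\varphi)\le\mu(f)$, and so $\sE\Psi(\varphi)\ge\Psi(f)$. Also $\sE\ln(1/\IP[A'])\le\ln(1/\IP[A])+J\ln2$.

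Let $Q'_j$ be the square of side $6r$ centred at $x_{j,d_j}$, and put $e_j^2=\sE\,\D_{Q'_j}(\varphi)$. These squares are disjoint subsets of~$K$. Apply Lemma~\ref{l:energy} to $A$ and to~$A'$, and average the two inequalities. With $\tilde f=f^{\mu(f)}$, we obtain from~\eqref{e:ext} and~\eqref{e:S} that
\begin{equation}\label{e:cost}
\ln\frac1{\IP[A]}\ge I\big(m,\mu(f)^2\big)+\frac{\mathsf D}4+c_1\Delta-CJ,
\qquad \mathsf D=\D(\tilde f)+\sum_je_j^2.
\end{equation}
The signs are constant on each piece. By Lemma~\ref{l:trace} and the Cauchy--Schwarz inequality,
\[
\IE[\Omega_j\mid A]=\sE\,\big|\,\|\varphi\|^2_{\nu_{v_j}}-\|\varphi\|^2_{\bar\nu_j}\big|\le Ce_j(z_j+e_j).
\]
Together with~\eqref{e:zj}, this implies $\varsigma(\sqrt u-z_j)\le Ce_j$ for both values of~$\varsigma$.

\smallskip\noindent\emph{Step 3: from the selected disks to the boundary.}
Let $Q_{j,i}$ be the square of side $100r$ centred at $x_{j,i}$. It contains the circles of radius $er$ around $x_{j,i}$ and $x_{j,i+1}$, and $Q_{j,1}$ contains $\Gamma_j$. Put $\D_j=\sum_i\D_{Q_{j,i}}(\tilde f)$. The squares have bounded overlap, so $\sum_j\D_j\le C\D(\tilde f)$. Applying Lemma~\ref{l:trace} along a nonempty column, we get $|z_j-\mu(f\mid\Gamma_j)|\le C\sqrt{d_j\D_j}$. Hence
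\[
\varsigma\big(\sqrt u-\mu(f\mid\Gamma_j)\big)\le C\sqrt{d_j(\D_j+e_j^2)}.
\]
Let $\Gamma_*$ be the union of the arcs of the nonempty columns. There are at most $2\Delta/J$ empty columns, so $1-\mu(\Gamma_*)\le C\Delta/J^2\le\frac12$ if $c_2$ is small. Averaging the last display with weights $\mu(\Gamma_j)\le C/J$ gives
\[
\varsigma\big(\sqrt u-\mu(f\mid\Gamma_*)\big)\le C\sqrt{\Delta\mathsf D}/J.
\]
Moreover,
\[
|\mu(f\mid\Gamma_*)-\mu(f)|\le2\sqrt{(1-\mu(\Gamma_*))\Var_\mu f}\le C\sqrt{\Delta\mathsf D}/J.
\]
The function $x\mapsto I(m,x^2)$ is convex, with derivative $2\varsigma(h-1)$ at $\sqrt k$. Therefore
\[
I\big(m,\mu(f)^2\big)\ge I(m,k)-Ch-C\frac hJ\sqrt{\Delta\mathsf D}.
\]
Since $h/J\le11/C_0$, the last term is at most $\frac14\mathsf D+\frac12c_1\Delta$ in absolute value when $C_0$ is large. Now~\eqref{e:cost} gives~\eqref{e:goal}.
\end{proof}

\subsection{Events that can be checked locally}\label{s:local}

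We first work with a Poisson collection of segments, for which monotone events are positively correlated and $L$ is strongly concentrated. We then glue the segments into excursions.

\begin{proof}[Proof of Theorem~\ref{t:local}]
Put $J=n/r$. We use Sections~\ref{s:ct} and~\ref{s:glue} with the larger disk $K=\B(n+10r)$; thus $\mu$ now lives on its boundary, while $L$ still denotes $\mu_n(T)$. Take $2^d\in(J/2,J]$ and $\rho_j=c_*2^j$ for all $j\le d$, so that $\rho\asymp J$. Let $\sQ_u$ be the law of a Poisson process of segments with intensity $u\rho\pi$.

\smallskip\noindent\emph{Step 1: concentration under $\sQ_u$.}
Put $\D^0=\D_K+\D_{w^0}$. The Green function $\mathsf G$ of a segment is the inverse of the form $\mathcal A(f)=\D^0(f)+\rho\mu(f^2)$, and $\rho\sum_x\mu(x)\mathsf G(x,y)=1$ for all~$y$. By~\eqref{e:ext}, $\D(f^0)\le2\mathcal A(f)$.

Suppose that a probability measure $\nu$ satisfies $\nu(f^2)\le a\mathcal A(f)$ for all~$f$. Then the operator $\mathsf G_\nu f=\mathsf G(\nu f)$ has norm at most $a$ on $L^2(\nu)$. By Kac's moment formula,
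\[
\rho\int\nu(T)^q\,d\pi=q!\,\nu(\mathsf G_\nu^{q-1}1)\le q!\,a^{q-1},\qquad q\ge1.
\]
So under $\sQ_u$, the variable $\nu(T)$ has mean $u$ and variance at most $2au$, and
\begin{equation}\label{e:conc}
\sQ_u\big[|\nu(T)-u|\ge t\big]\le2e^{-t^2/(8au)},\qquad 0\le t\le u.
\end{equation}

We need two cases. First, let $\nu$ be flat in a square of side $s\ge r$ that contains an arc $\Gamma\subset\partial K$ of length of order~$s$. By Lemma~\ref{l:trace},
\[
\nu(f^2)\le2\mu(f^2\mid\Gamma)+C\D(f^0)\le C\mathcal A(f),
\]
since $1/\mu(\Gamma)\le C\rho$. So $a=C$ works. Second, let $\nu=\mu_n$. Each level-$d$ arc of $\partial K$ lies, together with the arc of $\partial\B(n)$ having the same angles, in a square of side $Cr$. These squares have bounded overlap. Applying Lemma~\ref{l:trace} in each and summing, we get $\mu_n(f^2)\le C\mu(f^2)+C\D(f^0)/J$. So $a=C/J$ works.

\smallskip\noindent\emph{Step 2: the event under $\sQ_k$.}
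Let $r_j=2^jr$. For each $j\ge0$, take a maximal $r_j/2$-separated subset of
\[
\{x\in\B(n):10r_j\le n+10r-\|x\|<20r_j\},
\]
and the disks of radius $r_j$ centred at its points. There are at most $CJ2^{-j}$ of them, and their enlargements lie in $K\setminus\partial K$. Every subset of $\B(n)$ of diameter at most $r/2$ is contained in one of these disks. By~(a), if $E^B$ occurs for all these disks~$B$, then $E^{\B(n)}$ occurs.

Let $B$ be one of them, of radius~$r_j$. The first case of Step~1, with $s=100r_j$, allows us to apply Lemma~\ref{l:slt}. Together with~(b), it gives $\sQ_u[E^B]\ge p/2$ for $u=k_j\pm C\sqrt k$, with the plus sign for increasing events. Note that $|u-k|\le C(1+j)\sqrt k$.

The mean number of segments that visit $B$ is at most the mean number $\lambda_{r_j}u\le2u$ of excursions from $B$ to $\partial B'$. So, for the process of these segments, the relative entropy $\mathcal H$ of $\sQ_u$ with respect to $\sQ_k$ is at most $2I(u,k)\le C(1+j)^2$. By the entropy inequality,
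\[
\sQ_k[E^B]\ge\exp\big(-(\mathcal H+\ln2)/\sQ_u[E^B]\big)\ge e^{-C(1+j)^2}.
\]
Increasing events of a Poisson process are positively correlated, and so are decreasing ones~\cite[Theorem~20.4]{LP}. Hence
\begin{equation}\label{e:fkg}
\sQ_k[E^{\B(n)}]\ge\exp\Big(-CJ\sum_j2^{-j}(1+j)^2\Big)\ge e^{-CJ}.
\end{equation}

\smallskip\noindent\emph{Step 3: balancing the endpoints.}
The endpoints of a segment have law $\rho\mu(x)\mathsf G(x,y)\mu(y)$. Thus, for a function $\theta$ on $\partial K$, minimization of a quadratic form gives
\[
\frac\rho2\int\big(\theta(\zeta^-)-\theta(\zeta^+)\big)^2d\pi=\min_\psi\big\{\D^0(\psi)+\rho\mu((\psi-\theta)^2)\big\}.
\]
Let $\theta=\mathbf 1_\Gamma$ for an arc of level $j\ge1$. Put $t=n2^{-j}$, $s=\sqrt{tr}$ and $\psi=(1-\dist(\cdot,\Gamma)/s)_+$. Then $\D^0(\psi)\le\D(\psi)\le Ct/s$ and $\rho\mu((\psi-\theta)^2)\le Cs/r$. So a segment has exactly one endpoint in $\Gamma$ with $\pi$-probability at most $C(2^jJ)^{-1/2}$. The sum of these bounds over all arcs of levels $1,\dots,d$ is at most~$C$.

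Let $X$ count the pairs (segment, arc) in which the segment has exactly one endpoint in the arc. Under $\sQ_k$, it is a compound Poisson variable with mean at most $CJk$ and jumps at most~$2d$. So $X\le CJk$ except with probability $e^{-ck}$. Combining this with~\eqref{e:conc}, \eqref{e:fkg} and the Poisson tail of~$N$, we find a constant $b$ such that
\[
F_1=E^{\B(n)}\cap\big\{|L-k|\le b\sqrt k,\ |N-\rho k|\le b\rho\sqrt k,\ X\le bJk\big\}
\]
has $\sQ_k[F_1]\ge e^{-CJ}$.

Let $\delta_\Gamma$ be the number of segments starting in~$\Gamma$ minus the number ending there. Reversing each segment independently with probability $\frac12$ preserves $\sQ_k$ and~$F_1$. Given the unoriented segments, the mean of $\sum_\Gamma\delta_\Gamma^2$, summed over all levels, is~$X$. Therefore
\[
F_2=F_1\cap\Big\{\sum_\Gamma\delta_\Gamma^2\le2bJk\Big\}\qquad\text{satisfies}\qquad\sQ_k[F_2]\ge e^{-CJ}.
\]

\smallskip\noindent\emph{Step 4: gluing.}
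Let $\IP_+$ be the law of $\lceil\gamma k\rceil$ independent walks started from~$\mu$ and killed on $\partial\B(en)$. Fix $t$ with $|t-\rho k|\le b\rho\sqrt k$. By~\eqref{e:nb},
\[
\IP_+[N=t]\ge c/(\rho\sqrt k)\ge c\rho^{-1/2}\,\sQ_k[N=t].
\]
Given $N=t$, with probability at least $\frac12$ we have $N_j\asymp2^jk$ for all $0\le j\le d$. Fix such a vector~$\bN$.

Start from the law $\pi^{\otimes t}$, in which all cuts have level~$0$. Using Lemma~\ref{l:switch}, convert $N_d$ cuts to level~$d$, then $N_{d-1}$ cuts to level $d-1$, and so on down to level~$1$. During the stage of level~$j$ we have $G\ge N_{j-1}\ge c2^jk$. At that stage, all cuts inside runs have level at least~$j$, so $Y_\Gamma-Y'_\Gamma=\delta_\Gamma$ for each level-$j$ arc. Now $4Y_\Gamma Y'_\Gamma=(Y_\Gamma+Y'_\Gamma)^2-\delta_\Gamma^2$, and $\sum_\Gamma(Y_\Gamma+Y'_\Gamma)^2/\mu(\Gamma)\ge4G^2$. Hence~\eqref{e:W} gives
\[
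W_j\ge1-\frac{C}{2^jk}\Big(2^j+\frac1k\sum_{\Gamma\text{ of level }j}\delta_\Gamma^2\Big).
\]
This bound depends only on the unordered segments. On $F_2$ it is at least $\frac12$, since $J\le\Lambda\sqrt k$. Lemma~\ref{l:switch} therefore gives a pointwise comparison of the successive laws of the unordered collection. There are at most $C2^jk$ conversions at level~$j$, so
\[
\sP_\bN[F_2]\ge\int_{F_2}\exp\Big(-C\sum_{j=1}^d2^j-\frac Ck\sum_\Gamma\delta_\Gamma^2\Big)d\pi^{\otimes t}\ge e^{-CJ}\pi^{\otimes t}[F_2].
\]
Summing over $\bN$ and $t$, we obtain $\IP_+[F_2]\ge e^{-CJ}\sQ_k[F_2]\ge e^{-CJ}$.

\smallskip\noindent\emph{Step 5: back to $\B(n)$.}
By reversibility and the last-exit decomposition, a walk started from $\mu$ enters $\B(n)$ at $y$ before being killed with probability $\mu_n(y)/\gamma$. So under $\IP_+$, the fields $\ell$ and $T$ on $\B(n)$ are generated by a Binomial$(\lceil\gamma k\rceil,1/\gamma)$ number $M$ of independent $n\to en$ excursions. By the Hoeffding inequality, the probability that $|M-k|>C'\sqrt{Jk}$ is less than $\frac12\IP_+[F_2]$ when $C'$ is large. Hence, for some $M$ with $|M-k|\le C'\sqrt{Jk}$,
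\[
\IP_n^{(M)}\big[E^{\B(n)},\ |L-k|\le b\sqrt k\,\big]\ge e^{-CJ}.
\]
Proposition~\ref{p:transfer}, with $\Lambda$ enlarged, finishes the proof.
\end{proof}

\section*{Appendix: the covering threshold}

\begin{proof}[Proof of Lemma~\ref{l:thr}]
Run the stationary walk on the torus of side $N=\lceil10r\rceil$, with edge rate $1/(4\Es_r)$, for time $uN^2$, where $u\asymp\ln^2r$. Let $B=\B(r)$. For $\nu=\bar\nu$ or $\nu=\nu_v$, the variable $\nu(T)$ has mean~$u$. The spectral theorem and Lemma~\ref{l:trace} give
\[
\Var\nu(T)\le2u\sup_f\frac{(\nu(f)-\bar f)^2}{\D(f)}\le Cu,
\]
where $\bar f$ is the average over the torus and $\D$ its energy.

The second bound in~\eqref{e:dom} still holds: an initial piece inside $B'$ only adds visits, and an unfinished last excursion corresponds to a point not smaller than $\min\sigma$. The first holds if the walk starts outside~$B'$, which has probability at least~$\frac12$. So Lemma~\ref{l:slt} applies, with this proviso for its upper bound.

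Since $\Es_r=\frac\pi2+O(r^{-1})$, \eqref{e:torus} says that the torus is covered at $u=\hat k_r+O(\eta_r\ln r)$, in the sense of tightness. (The holding times contribute only $o(1)$ to this value.) For $u=\hat k_r+C\eta_r\ln r$, the walk therefore starts outside $B'$ and covers $B$ with probability at least~$\frac13$. For $u=\hat k_r-C\eta_r\ln r$, the torus is not covered with probability at least~$\frac12$. It is a union of boundedly many translates of~$B$, so by translation invariance $B$ is not covered with probability at least~$c$. Apply Lemma~\ref{l:slt} with $\eps=\min\{c/2,1/6\}$, and note that $\sqrt u=O(\ln r)$.
\end{proof}

\end{document}
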